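\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{problem}[subsubsection]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bU}{\mathbf U}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\CU}{\mathcal U}
\newcommand{\el}{\underline}
\newcommand{\bb}{\mathbf}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Uniruled moduli spaces of elliptic $K3$ surfaces}
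\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14J10, 14J27, 14M20}

\begin{document}

\begin{abstract}
Let $\CM_{2k}$ be the moduli space of $K3$ surfaces polarized by
$\bU\oplus\langle-2k\rangle$. We prove that $\CM_{2k}$ is uniruled for all
$k\le136$ except possibly $122$ and $134$, and for ten further values up to
$k=157$. Together with the results of Fortuna and Mezzedimi on the Kodaira
dimension, this decides whether $\CM_{2k}$ is uniruled for all but thirteen
values of~$k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
Elliptic $K3$ surfaces with a section are given by Weierstrass equations, so
their moduli space is unirational. Its Noether--Lefschetz divisors are less
well understood. They are the images of the $17$-dimensional moduli spaces
$\CM_{2k}$, $k\ge1$, of $K3$ surfaces polarized by the lattice
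$M_k=\bU\oplus\langle-2k\rangle$. For $k\ge2$, a very general point of
$\CM_{2k}$ is an elliptic $K3$ surface whose Mordell--Weil group is generated
by a section meeting the zero section $k-2$ times.

Fortuna and Mezzedimi~\cite{FM} proved that $\CM_{2k}$ is of general type for
$k\ge220$, and that its Kodaira dimension is nonnegative if
\begin{equation}\label{eq.FM}
\begin{gathered}
k\in\{140,146,150,152,154,155,158,160,162\},\\
\text{or}\quad k\ge164\ \text{ and }\ k\ne169,171,175.
\end{gathered}
\end{equation}
In the other direction, Fortuna, Hoff and Mezzedimi~\cite{FHM}, extending
results of~\cite{FM}, showed that $\CM_{2k}$ is unirational for $k\le50$,
$k\ne11,35,42,48$, and for several larger values, the largest being $k=97$.
This leaves a wide gap in the following problem.

\begin{problem}\label{problem}
For which $k$ is the space $\CM_{2k}$ uniruled?
\end{problem}

Our main result closes most of the gap.

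\begin{theorem}[see \S\ref{S.elliptic} for details]\label{main}
The space $\CM_{2k}$ is uniruled if $k\le136$ and $k\ne122,134$, or if
\[
k\in\{139,141,142,144,145,149,151,153,156,157\}.
\]
\end{theorem}

\begin{corollary}\label{cor.main}
Assume that $k$ is not one of the thirteen numbers
\[
122,\ 134,\ 137,\ 138,\ 143,\ 147,\ 148,\ 159,\ 161,\ 163,\ 169,\ 171,\ 175.
\]
Then $\CM_{2k}$ is uniruled if and only if it has negative Kodaira dimension,
and this happens if and only if $k$ does not satisfy~\eqref{eq.FM}. \qed
\end{corollary}

We do not decide Problem~\ref{problem} for these thirteen values. Nor do we
obtain unirationality in the new cases.

\subsection{Other results}
Theorem~\ref{main} is deduced from a criterion that applies to any lattice
polarization, Theorem~\ref{gluing}. Suppose that two branches of
Noether--Lefschetz divisors cross, and that through a very general point of
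the crossing each branch carries an anticanonical pencil of $K3$ surfaces
that leaves the other branch. We glue the two pencils along their common
member and smooth the union. The result is a new rational curve in the moduli
space, and we show that the curves obtained in this way cannot all lie in
countably many hypersurfaces.

The pencils that we use consist of quartics in~$\PP^3$, or of sextics in a
quadric threefold, and have four base curves. They exist provided that a
certain extension of the lattice spanned by the base curves contains no
forbidden roots or isotropic vectors. This is a condition on one element of a
discriminant group, see Theorem~\ref{criterion}.

Several ingredients are borrowed. The threefolds swept out by the pencils are
the building blocks of Kovalev and of Corti, Haskins, Nordstr\"om and Pacini,
see~\cite{CHNP}. Smoothing a union of two such threefolds goes back to
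Kawamata and Namikawa~\cite{KN} and Tyurin~\cite{Tyurin}; Hashimoto and
Sano~\cite{HS} used it to construct $K3$ fibred threefolds. Making rational
curves more mobile by gluing them is the idea of Koll\'ar, Miyaoka and
Mori~\cite{KMM}. Testing a lattice extension for new roots one discriminant
class at a time is a standard device in the theory of plane sextics, see,
e.g., Degtyarev~\cite{Degtyarev}.

\subsection{Contents of the paper}
In \S\ref{S.prelim} we fix the notation and state the results that we quote.
In \S\ref{S.pencils} we prove the gluing criterion and construct the pencils.
In \S\ref{S.elliptic} we specialize to the lattices~$M_k$ and prove
Theorem~\ref{main}. The last step is a finite calculation with ternary
quadratic forms, the data for which are collected in three tables.

\section{Preliminaries}\label{S.prelim}

\subsection{Basic notation}
We work over~$\C$. All lattices are even and nondegenerate. A lattice is
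\emph{hyperbolic} if it has signature $(1,n)$, and a \emph{root} is a vector
of square~$-2$. We write $N^*\subset N\otimes\Q$ for the dual of~$N$,
$\discr N=N^*/N$ for its discriminant form, and $\bU$ for the hyperbolic
plane. The binary form $px^2+qxy+ry^2$ is abbreviated to $(p,q,r)$.

\subsection{Lattices}\label{s.lattices}
Let $N$ be a hyperbolic lattice of rank~$4$ and determinant~$-D$. For
$y,y'\in N^*$ put
\[
\kappa(y)=-\tfrac12Dy^2,\qquad \varphi(y,y')=-D\,y\cdot y'.
\]
In a dual basis, the matrix of~$\varphi$ is the adjugate of the Gram matrix
of~$N$. Both $\kappa$ and $\varphi$ take integral values, and modulo~$D$ they
descend to $\discr N$.

Let $B$ be a positive definite binary form of discriminant~$-D$. Denote
by~$N_B$ the orthogonal sum of~$\bU$ and the lattice~$\Z^2$ with
$\xi^2=-2B(\xi)$. For $\xi\in\Z^2$, let $w_\xi\in N_B^*$ be the functional
that vanishes on~$\bU$ and equals $\det(\xi,\,\cdot\,)$ on~$\Z^2$. Inverting
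the Gram matrix, one finds that $\kappa(w_\xi)=B(\xi)$ and that the order
of~$w_\xi$ in $\discr N_B$ is
\begin{equation}\label{eq.order}
D/\gcd\bigl(D,\partial_xB(\xi),\partial_yB(\xi)\bigr).
\end{equation}
If $\xi$ is primitive and $B(\xi)=k$, then $w_\xi$ is primitive in~$N_B^*$
and its kernel is $\bU\oplus\Z\xi\cong M_k$.

\begin{lemma}\label{genus}
Let $N$ and $B$ be as above, with the same~$D$. Assume that $y_0\in N^*$ and
$\xi_0\in\Z^2$ satisfy $\kappa(y_0)\equiv B(\xi_0)\bmod D$, and that this
residue is prime to~$D$. Then there is an isometry $N_B\to N$ taking
$w_{\xi_0}$ to $y_0$ modulo~$N$. Moreover, each automorphism of $\discr N$ is
induced by an isometry of~$N$.
\end{lemma}

\begin{proof}
If $D$ is odd, then $y_0^2$ has denominator~$D$, so $y_0$ generates
$\discr N$. Otherwise $4\mid D$, and $y_0^2$ has denominator $D/2$. The
$2$-primary part of $\discr N$ is not cyclic, because $N$ is even and of even
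rank. Hence $y_0$ generates an orthogonal summand of order $D/2$. The
complement has order~$2$, and Milgram's signature formula determines its
quadratic form. The same applies to~$w_{\xi_0}$. In both cases we obtain an
isomorphism of discriminant forms taking $w_{\xi_0}$ to~$y_0$.

By Nikulin \cite[Theorem 1.14.2]{Nikulin}, an indefinite lattice whose rank
exceeds the number of generators of its discriminant group by at least two is
unique in its genus, and its isometries induce all automorphisms of its
discriminant form. This applies to~$N_B$.
\end{proof}

\subsection{$K3$ surfaces}
Let $L$ be the $K3$ lattice and $M\subset L$ a primitive hyperbolic
sublattice. Fix a connected component $\Omega$ of
\[
\{[\omega]\in\PP(M^\perp\otimes\C)\mid \omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
The moduli space $\CM(M)$ is the quotient of~$\Omega$ by the group of
isometries of~$L$ that fix~$M$ pointwise and preserve~$\Omega$. It is an
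irreducible quasi-projective variety. For a hyperbolic lattice~$N$ with
$M\subset N\subset L$, the set $\Omega_N=\Omega\cap N^\perp$ is a connected
submanifold of~$\Omega$. A hyperbolic lattice of rank at most~$10$ has a
primitive embedding into~$L$, unique up to isometry~\cite{Nikulin}. By
definition, $\CM_{2k}=\CM(M_k)$.

We use the Torelli theorem, the surjectivity of the period map, and the
description of the nef cone as a Weyl chamber, see~\cite{Huybrechts}. We also
need the following.

\begin{theorem}[Saint-Donat~\cite{SD}]\label{SD}
Let $H$ be a nef class on a $K3$ surface~$S$, with $H^2=4$ or~$6$. Assume that
$\Pic S$ has no root orthogonal to~$H$ and no isotropic vector~$E$ with
$0<E\cdot H\le2$. Then $|H|$ embeds~$S$ as a quartic in~$\PP^3$ or as a
complete intersection of a quadric and a cubic in~$\PP^4$, respectively. \qed
\end{theorem}

\subsection{Smoothings}
The next statement is due to Kawamata and Namikawa~\cite{KN} when $X_0$ is
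projective. In the form given here it is a special case of Felten, Filip and
Ruddat \cite[Theorem 1.1]{FFR}; see also~\cite{HS}.

\begin{theorem}\label{smoothing}
Let $Z_1$, $Z_2$ be smooth projective rational threefolds, each containing a
$K3$ surface~$S$ as an anticanonical divisor with trivial normal bundle. Then
the normal crossing variety $X_0=Z_1\cup_SZ_2$ is the central fibre of a flat
proper holomorphic family over a disc whose other fibres are smooth. \qed
\end{theorem}

\section{Pencils of $K3$ surfaces}\label{S.pencils}

\subsection{Blocks}
A \emph{block} is a smooth projective rational threefold~$Z$ with a morphism
$\pi\colon Z\to\PP^1$ such that all fibres are irreducible anticanonical
divisors and $S=\pi^{-1}(0)$ is a smooth $K3$ surface. A marking
$H^2(S;\Z)\cong L$ extends to the nearby fibres. Thus a \emph{marked block}
has a \emph{period}~$\omega$, which is that of~$S$, and a \emph{period
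germ}~$\gamma$, which is a germ of a holomorphic curve through~$\omega$. Its
\emph{lattice} is the image of $\Pic Z=H^2(Z;\Z)$ in~$L$.

\begin{definition}\label{def.mobile}
Let $N\subset\Lambda$ be primitive hyperbolic sublattices of~$L$ with
$\rk\Lambda=\rk N+1$. We call~$N$ \emph{mobile} in~$\Lambda$ if
\begin{enumerate}
\item the reflection of $\Lambda\otimes\Q$ that fixes~$N$ does not
preserve~$\Lambda$, and
\item each period~$\omega$ with $\omega^\perp\cap L=\Lambda$ is the period of
a marked block with lattice~$N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{moving}
Let $N$ be mobile in~$\Lambda$, and let $Z$ be a block as in
Definition~\ref{def.mobile}\,\textup{(2)}. Then the period germ~$\gamma$ is
orthogonal to~$N$ but not to~$\Lambda$. A very general fibre near~$S$ has
Picard lattice~$N$.
\end{lemma}

\begin{proof}
The classes in~$N$ are algebraic on all fibres. Suppose that $\gamma$ is
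orthogonal to~$\Lambda$. By analytic continuation, so is $g\omega$ for each
monodromy operator~$g$ of the smooth part of~$\pi$. Since
$\omega^\perp\cap L=\Lambda$, the monodromy preserves~$\Lambda$. It
fixes~$N$, so by Definition~\ref{def.mobile}\,(1) it fixes~$\Lambda$. By the
invariant cycle theorem \cite[4.1.1]{Deligne}, the invariant rational classes
are the restrictions of classes on~$Z$. They form $N\otimes\Q$, a
contradiction.

The classes orthogonal to all of~$\gamma$ form a proper primitive sublattice
of~$\Lambda$ containing~$N$. This sublattice is~$N$, which gives the last
statement.
\end{proof}

\begin{lemma}\label{flops}
Let $N$ be mobile in~$\Lambda$, and let $A\in N$ be a vector of positive
square that is not orthogonal to any root of~$\Lambda$. Then the marked block
in Definition~\ref{def.mobile}\,\textup{(2)} can be chosen so that $A$ is
ample on~$S$.
\end{lemma}

\begin{proof}
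We may change the marking by $-1$ and by reflections in roots of~$N$, as this
affects neither the period nor the lattice. By Lemma~\ref{moving}, we can thus
make $A$ ample on a very general fibre. Lift~$A$ to a divisor on~$Z$. It is
$\pi$-big, so for small $\epsilon>0$ there is a klt pair $(Z,\Delta)$ with
$K_Z+\Delta\equiv\epsilon A$ over~$\PP^1$.

Run the minimal model program for this pair over~$\PP^1$, see~\cite{KM}. No
horizontal divisor is contracted, since $A$ is ample on the generic fibre. No
vertical divisor is contracted, since the fibres are irreducible. Hence each
step is a flop, and after finitely many steps $A$ becomes $\pi$-nef.

Flops of smooth threefolds are smooth~\cite{Kollar}. The fibre over~$0$ also
remains smooth. Indeed, a flopping contraction maps~$S$ to a surface with
rational double points. Near such a point the contracted threefold is
$x^2=f(y,z,t)$ with $t=\pi$. The flop is obtained by composing the contraction
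with the involution $x\mapsto-x$, see \cite[Theorem 6.14]{KM} and its proof,
and this involution preserves~$t$.

Thus we end with a block. It agrees with~$Z$ over a punctured disc about~$0$,
so it inherits a marking with the same period germ and the same lattice. On
its fibre over~$0$ the class~$A$ is nef and not orthogonal to any root, hence
ample.
\end{proof}

\subsection{Gluing two blocks}

\begin{theorem}\label{gluing}
Let $M\subset\Lambda$ be primitive hyperbolic sublattices of~$L$ with
$\rk\Lambda=\rk M+2$. Assume that no root of~$\Lambda$ is orthogonal to~$M$,
and that $M$ is contained in two distinct lattices $N_1$, $N_2$ that are
mobile in~$\Lambda$. Then $\CM(M)$ is uniruled.
\end{theorem}

\begin{proof}
Suppose not. Then the rational curves in the Baily--Borel compactification of
$\CM(M)$ lie in countably many proper subvarieties. Hence there is a countable
set~$\mathcal Y$ of irreducible analytic hypersurfaces in~$\Omega$ whose union
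contains the preimage of every rational curve.

\smallskip\noindent\emph{Step 1: the choice of a period.}
For $Y\in\mathcal Y$ other than $\Omega_{N_1}$, the irreducible components of
$Y\cap\Omega_{N_1}$ are hypersurfaces in~$\Omega_{N_1}$. Each of them either
equals $\Omega_\Lambda$ or meets it in a proper analytic subset. So we can
choose $\omega\in\Omega_\Lambda$ such that $\omega^\perp\cap L=\Lambda$ and
\begin{itemize}
\item[$(*)$] for each $Y\in\mathcal Y$ other than $\Omega_{N_1}$, the germ of
$Y\cap\Omega_{N_1}$ at~$\omega$ lies in~$\Omega_\Lambda$.
\end{itemize}

\smallskip\noindent\emph{Step 2: the smoothing.}
The mirrors of the roots of~$\Lambda$ are locally finite in the positive cone,
and none of them contains~$M$. Choose $A\in M$ of positive square outside all
mirrors. By Lemma~\ref{flops}, there are marked blocks $Z_1$, $Z_2$ with
period~$\omega$ and lattices $N_1$, $N_2$ such that $A$ is ample on both
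fibres over~$0$. By the Torelli theorem, these two fibres are isomorphic as
marked surfaces. Identify them with one surface~$S$, let
$X_0=Z_1\cup_SZ_2$, and let $\CX\to\mathbb D$ be a smoothing given by
Theorem~\ref{smoothing}, with fibres~$X_t$. We shrink the disc~$\mathbb D$
whenever necessary.

The sequence $0\to\CO_{X_0}\to\CO_{Z_1}\oplus\CO_{Z_2}\to\CO_S\to0$ gives
$H^1(\CO_{X_0})=H^2(\CO_{X_0})=0$. By the exponential sequence, every line
bundle on~$X_0$ extends to~$\CX$. In particular, every class in
$M\subset N_1\cap N_2$ is the restriction of a line bundle on~$\CX$.

\smallskip\noindent\emph{Step 3: the fibration.}
The two pencils define a morphism $X_0\to\CC_0$ onto a pair of lines
in~$\PP^2$, with $S$ as the fibre over the node. This morphism is smooth
along~$S$. Let $\CL$ be the pull-back of $\CO(1)$. For $m=1,2$ one has
$h^0(Z_i,\CO(mS))=m+1$ and $h^1(Z_i,\CO(mS))=0$. Therefore
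\[
h^0(\CL)=3,\qquad h^0(\CL^2)=5,\qquad h^1(\CL)=h^1(\CL^2)=0.
\]
Extend~$\CL$ to~$\CX$. By cohomology and base change, its three sections and
the quadratic relation between them extend as well. We obtain a morphism
$\Phi\colon\CX\to\CC$ over~$\mathbb D$, where
$\CC\subset\PP^2\times\mathbb D$ is a flat family of conics with central
fibre~$\CC_0$. For $t\ne0$, the threefold~$X_t$ is irreducible and its image
is not contained in a line. So $\CC_t$ is a smooth conic.

Near the node of~$\CC_0$, the surface~$\CC$ is thus given by $xy=t^n$ for some
$n\ge1$. By the fibrewise criterion of flatness, $\Phi$ is flat along~$S$.
Hence it is a smooth family of $K3$ surfaces over an irreducible contractible
neighbourhood~$\CU$ of the node. The classes in~$M$ stay algebraic, so we have
a period map $p\colon\CU\to\Omega$. Its restrictions to the two branches of
$\CU\cap\CC_0$ are the period germs $\gamma_1$, $\gamma_2$ of the blocks.

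For $t\ne0$, the monodromy of $X_t\to\CC_t\cong\PP^1$ fixes~$M$. The smooth
fibres therefore define a map from a Zariski open subset of~$\CC_t$ to
$\CM(M)$, and this map is algebraic by Borel's theorem~\cite{Borel}. For
small~$t$ it is not constant, since $\gamma_1$ is not. Thus
$p(\CU\cap\CC_t)$ lies in the preimage of a rational curve.

\smallskip\noindent\emph{Step 4: the contradiction.}
The sets $p^{-1}(Y)$, $Y\in\mathcal Y$, cover $\CU\smallsetminus\CC_0$. By the
Baire theorem and the irreducibility of~$\CU$, one of them is all of~$\CU$.
The corresponding hypersurface~$Y$ contains both $\gamma_1$ and~$\gamma_2$.
By Lemma~\ref{moving}, $\gamma_1$ lies in $\Omega_{N_1}$ but not
in~$\Omega_\Lambda$, so $(*)$ forces $Y=\Omega_{N_1}$. Then $\gamma_2$ lies in
$\Omega_{N_1}\cap\Omega_{N_2}=\Omega_\Lambda$, contrary to the same lemma.
\end{proof}

\subsection{Quartics and sextics}
Let $(h,r)=(4,4)$ or $(6,3)$. A \emph{configuration} is a hyperbolic
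lattice~$N$ of rank~$4$ with a basis $H,C_1,C_2,C_3$ such that $H^2=h$ and,
with $C_4=rH-C_1-C_2-C_3$, each class~$C_i$ is either
\begin{itemize}
\item a root of degree $d_i=C_i\cdot H>0$, in which case we put
$e_i=\lfloor d_i/2\rfloor$, or
\item an isotropic vector of degree $d_i=C_i\cdot H\ge3$, in which case we put
$e_i=d_i-3$.
\end{itemize}

\begin{definition}\label{def.forbidden}
Let $\Lambda\supset N$ be a hyperbolic lattice. A vector $u\in\Lambda$ is
\emph{forbidden} if
\begin{enumerate}
\item $u^2=-2$ and $u$ is orthogonal to~$N$, or
\item $u^2=-2$ and, for some~$i$, one has $0\le u\cdot H\le e_i$ and
$u\cdot C_i<0$, or
\item $u^2=0$ and $0<u\cdot H\le h/2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{blocks}
Let $\Lambda\subset L$ be a primitive hyperbolic sublattice that contains a
configuration~$N$ and has no forbidden vectors. Then each period~$\omega$ with
$\omega^\perp\cap L=\Lambda$ is the period of a marked block with lattice~$N$.
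\end{proposition}

\begin{proof}
Take a marked $K3$ surface~$S$ with period~$\omega$ on which $H$ is nef. A
root~$u$ orthogonal to~$H$ satisfies $\sum u\cdot C_i=0$, so it would be
forbidden of type (1) or~(2). Hence Theorem~\ref{SD} applies. If $h=6$, the
quadric containing~$S$ is smooth: a singular quadric contains a plane, and the
plane would cut out on~$S$ a cubic curve, of square~$0$ and degree~$3$. Thus
$S$ is an anticanonical divisor in a smooth threefold~$W$, which is $\PP^3$ or
a quadric, and the normal bundle of~$S$ is $rH=\sum C_i$.

We claim that each $C_i$ is the class of a smooth irreducible curve. It is
effective by the Riemann--Roch theorem. Suppose that a smooth rational curve
$\delta\ne C_i$ has $\delta\cdot C_i=-a<0$. The reflection in~$\delta$ takes
$C_i$ to the effective class $C_i-a\delta$. There are three cases.
\begin{itemize}
\item If $C_i^2=0$, then $C_i-a\delta$ is isotropic, so it has degree at
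least~$3$. Hence $\delta$ is forbidden.
\item If $C_i^2=-2$ and $a\ge2$, then $\delta\cdot H\le d_i/2$, and $\delta$
is forbidden.
\item If $C_i^2=-2$ and $a=1$, then the roots $\delta$ and $C_i-\delta$ both
have product~$-1$ with~$C_i$. One of them has degree at most $d_i/2$ and is
forbidden.
\end{itemize}
So there is no such~$\delta$. It follows that $C_i$ is either the class of a
smooth rational curve or a primitive nef isotropic class. This proves the
claim.

Blow up~$W$ along the four curves one after another, each time in the proper
transform of~$S$. This proper transform remains anticanonical and isomorphic
to~$S$. In the resulting threefold~$Z$ it has trivial normal bundle. Since
$H^1(\CO_Z)=0$, the system~$|S|$ is a pencil without base points. The group
$\Pic Z$ has rank~$5$, and its image in $\Pic S$ is~$N$. The kernel of the
restriction thus has rank~$1$. It contains all components of the fibres, so
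the fibres are irreducible.
\end{proof}

We shall detect forbidden vectors by their projections to~$N^*$. Let
$\det N=-D$.

\begin{definition}\label{def.obstruction}
An \emph{obstruction of level~$l$} is a vector $y\in N^*$ such that either
\begin{enumerate}
\item $\kappa(y)=l$ and, for some~$i$, one has $0\le y\cdot H\le e_i$ and
$y\cdot C_i<0$, or
\item $\kappa(y)=l-D$, $h=6$, and $y\cdot H=3$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{bound}
Let $R=\max_i\,(d_i^2-hC_i^2)$. The level of any obstruction is at least
$Dh/2R$.
\end{lemma}

\begin{proof}
In case~(1), put $e=y\cdot H$ and $a=-y\cdot C_i\ge1$. The plane spanned by
$H$ and~$C_i$ is hyperbolic, so its orthogonal complement is negative
definite. Projecting~$y$ to this plane and using $0\le e\le d_i$, we get
\[
-y^2\ \ge\ \frac{ha^2+2aed_i+e^2C_i^2}{d_i^2-hC_i^2}\ \ge\ \frac hR.
\]
In case~(2), $y^2\le3/2$ by the Hodge index inequality, so $l\ge D/4$. This
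suffices, as $R\ge2h$.
\end{proof}

\section{Elliptic $K3$ surfaces}\label{S.elliptic}

\subsection{Uniruled spaces: the statements}

\begin{theorem}\label{criterion}
Let $N$ be a configuration of determinant~$-D$ that contains no forbidden
vectors. Let $w\in N^*$ be a primitive vector with $\kappa(w)=k$ whose kernel
in~$N$ is isomorphic to~$M_k$. Put $l=4k-D$ and assume that
\begin{enumerate}
\item $l<D/2$;
\item the order of~$w$ in $\discr N$ is at least~$5$;
\item no obstruction of level~$l$ is congruent to $\pm2w$ modulo~$N$.
\end{enumerate}
Then $\CM_{2k}$ is uniruled.
\end{theorem}

The configurations that we use are listed in Table~\ref{t.main}. Each is given
by~$h$, the degrees~$d_i$, and the products $m_{ij}=C_i\cdot C_j$. The
degree~$d_i$ is underlined if $C_i^2=0$; otherwise $C_i^2=-2$. The last column
shows binary forms of discriminant~$-D$, each followed by some values~$k$ that
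it takes on primitive vectors. The number~$a$ and the bold type are explained
in the proof.

\begin{proposition}\label{tables}
For each configuration~$N$ in Table~\ref{t.main} and each value~$k$ in its
row, there is a vector~$w$ satisfying the hypotheses of
Theorem~\ref{criterion}.
\end{proposition}

\begin{table}[tp]
\caption{The configurations}\label{t.main}
\footnotesize
\[
\begin{array}{c|c|c|c|c|l}
D&h&d_1,\dots,d_4&m_{12},m_{13},m_{23}&a&\text{forms and values }k\\\hline
483&6&3,4,5,6&3,4,4&85&(1,1,121)\colon121,123,127,\bb{133},\bb{141},\bb{151}\\
480&4&4,4,3,5&6,4,4&49&(1,0,120)\colon124,\bb{129},\bb{136},\bb{145},\bb{156}\\
475&6&2,5,5,6&3,2,6&49&(1,1,119)\colon119,125,\bb{131},\bb{139},\bb{149}\\
468&6&2,5,5,6&2,2,7&49&(1,0,117)\colon118,\bb{126},\bb{142},\bb{153};\ \ (9,0,13)\colon94,\bb{157}\\
459&4&4,4,3,5&5,5,4&49&(1,1,115)\colon115,117,\bb{135};\ \ (9,3,13)\colon55,67,85,103\\
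448&4&4,4,3,5&6,5,3&43&(11,6,11)\colon92,107,\bb{128}\\
435&4&4,4,3,5&7,4,3&49&(1,1,109)\colon109,111\\
432&6&3,4,5,6&4,3,4&37&(9,6,13)\colon61,73,76,97,108,112,\bb{144}\\
427&6&4,4,5,5&5,6,3&65&(1,1,107)\colon113\\
420&6&4,4,3,7&4,2,2&109&(1,0,105)\colon106,\bb{114},\bb{130}\\
411&6&3,4,5,6&4,2,5&37&(7,3,15)\colon69,87,105\\
400&4&3,3,4,6&2,4,4&49&(1,0,100)\colon101,104,\bb{116};\ \ (4,0,25)\colon89\\
392&4&4,4,3,\el5&6,5,4&43&(9,2,11)\colon11,51,57,86,98,102\\
384&6&2,5,5,6&4,2,5&49&(1,0,96)\colon100,\bb{132}\\
380&4&3,3,4,\el6&3,4,4&49&(1,0,95)\colon96,99,\bb{120};\ \ (9,4,11)\colon80\\
371&4&4,4,3,\el5&5,5,5&43&(9,5,11)\colon63,77,93,95\\
364&4&3,3,4,6&2,5,3&43&(4,2,23)\colon65\\
363&4&2,3,5,6&1,4,5&25&(1,1,91)\colon91\\
351&4&3,3,4,\el6&2,5,4&49&(9,3,10)\colon52,82,90\\
347&4&3,3,5,\el5&3,7,5&49&(3,1,29)\colon59,81;\ \ (9,7,11)\colon83\\
343&4&3,3,4,\el6&4,4,3&51&(2,1,43)\colon53,58,64,71,79,88;\ \ (4,3,22)\colon74\\
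340&4&3,3,4,6&4,4,2&49&(1,0,85)\colon\bb{110}\\
327&4&3,4,5,\el4&5,6,8&43&(1,1,82)\colon84\\
300&4&2,3,4,\el7&2,2,3&61&(4,2,19)\colon75\\
276&4&3,4,\el4,\el5&5,3,6&43&(7,2,10)\colon42\\
271&4&3,3,5,\el5&2,8,5&36&(2,1,34)\colon35,62,70;\ \ (4,1,17)\colon56\\
263&4&3,3,\el4,\el6&3,4,3&64&(1,1,66)\colon66,68,\bb{72},\bb{78};\ \ (2,1,33)\colon48,54\\
239&4&3,4,\el4,\el5&4,3,7&49&(1,1,60)\colon60
\end{array}
\]
\end{table}

\subsection{Uniruled spaces: the proofs}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $M\cong M_k$ be the kernel of~$w$. Define an even lattice
$\Lambda=N+\Z z$ of rank~$5$ by
\[
z^2=-4,\qquad z\cdot n=2\,w\cdot n\quad(n\in N).
\]
Then $z=2w+z'$, where $z'$ is orthogonal to~$N$ and has square~$-\eta$, with
\[
\eta=4-8k/D=2-2l/D>1.
\]
So $\Lambda$ is hyperbolic; embed it primitively into~$L$. All products
with~$z$ are even, so the reflection~$\sigma$ in~$z$ preserves~$\Lambda$. It
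fixes~$M$. If $x\in N$ has $w\cdot x=1$, then $\sigma x=x+z$, whence
$\sigma N\ne N$. We check the hypotheses of Theorem~\ref{gluing} for $N_1=N$
and $N_2=\sigma N$.

Suppose that a root $u=n+jz$, $n\in N$, is orthogonal to~$M$. Then $n=tw$,
where $t$ is an integer divisible by the order of~$w$, and
\[
2=(t+2j)^2\cdot2k/D+j^2\eta.
\]
Changing the sign of~$u$, we may assume that $j=0$ or~$1$. If $j=0$, then
$-2=t(w\cdot n)$, so $t$ divides~$2$. If $j=1$, then $(t+2)^2=4-D/k<4$, so
$t\in\{-1,-2,-3\}$. Both cases contradict hypothesis~(2).

The reflection of $\Lambda\otimes\Q$ that fixes~$N$ takes $z$ to $4w-z$. This
vector is not in~$\Lambda$, again by~(2).

Next, suppose that $u=n+jz$ is forbidden. Then $j\ne0$. The projection
$y=n+2jw$ of~$u$ to~$N^*$ satisfies $y^2=u^2+j^2\eta$. We go through the three
types in Definition~\ref{def.forbidden}.
\begin{itemize}
\item For type~(1), $y=0$ and $j^2\eta=2$. So $j=\pm1$ and $2w\in N$,
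contradicting hypothesis~(2).
\item For type~(2), $y$ is an obstruction, so $y^2<0$ by Lemma~\ref{bound}.
Hence $j=\pm1$ and $\kappa(y)=l$, contradicting hypothesis~(3).
\item For type~(3), $1<j^2\eta=y^2\le(y\cdot H)^2/h\le h/4$. Hence $h=6$,
$y\cdot H=3$, $j=\pm1$, and $\kappa(y)=l-D$, again contradicting
hypothesis~(3).
\end{itemize}
By Proposition~\ref{blocks}, $N$ is mobile in~$\Lambda$. The properties just
checked depend only on the isometry class of the pair $N\subset\Lambda$, so
$\sigma N$ is mobile too. Theorem~\ref{gluing} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tables}]
We describe a vector $y\in N^*$ by its coordinates $(e;y_1,y_2,y_3)$, where
$e=y\cdot H$ and $y_i=y\cdot C_i$. Thus $y_4=re-y_1-y_2-y_3$.

\smallskip\noindent\emph{Step 1: $N$ has no forbidden vectors.}
The form $\nu(u)=(u\cdot H)^2-hu^2$ on $N/\Z H$ has Gram matrix
$(d_id_j-h\,C_i\cdot C_j)_{i,j\le3}$. In each row this matrix is positive
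definite, of determinant $h^2D$. A forbidden vector of degree~$e$ would have
$\nu=2h+e^2$ with $0\le e\le\max e_i$, or $\nu=e^2$ with $0<e\le h/2$. These
numbers do not exceed~$24$. In each row, the only classes on which $\nu$ takes
such a value are of the form $\pm C_i$, where $C_i$ is a root of degree~$e$.

It remains to test the roots~$C_i$ themselves and the roots $(2d_i/h)H-C_i$.
The former are not forbidden, because $d_i>e_i$ and $C_i\cdot C_j\ge0$ for
$j\ne i$. The latter occur in the following cases:
\begin{itemize}
\item $H-C_1$, for $D=483$, $432$, $411$, $363$, and $300$;
\item $H-C_3$, for $D=420$;
\item $2H-C_3$, for $D=300$.
\end{itemize}
Each of them has nonnegative product with all four classes~$C_j$.

\smallskip\noindent\emph{Step 2: the vector~$w$.}
The number~$a$ in Table~\ref{t.main} is prime to~$D$. It equals $\kappa(y_0)$
for a vector~$y_0$ with $e=0$ whose coordinates $y_1,\dots,y_4$ are $1,-1,0,0$
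in some order. Equivalently, $2a$ is the Gram determinant of~$H$ and two of
the classes~$C_i$. Each form~$B$ in the row represents~$a$ modulo~$D$: either
it takes the value~$a$, or $a$ is a square modulo~$D$ and $B$ takes a square
unit value modulo~$D$. By Lemma~\ref{genus}, $N\cong N_B$. We take $w=w_\xi$,
where $\xi$ is primitive and $B(\xi)=k$.

Hypothesis~(1) holds for all entries. By~\eqref{eq.order}, the order of~$w$ is
a multiple of $D/\gcd(D,2k)$. This proves hypothesis~(2) except for $k=75$,
$98$, $108$, $144$. For these we take $\xi=(4,-1)$, $(3,1)$, $(1,-3)$,
$(1,3)$, and the orders are $10$, $14$, $6$, $12$, respectively.

If $k$ is not printed in bold, then $l<Dh/2R$, and hypothesis~(3) follows from
Lemma~\ref{bound}.

\smallskip\noindent\emph{Step 3: the obstructions for the bold values.}
Write
\[
\kappa=\sum_{i\le3}q_iy_i^2+\sum_{i<j\le3}q_{ij}y_iy_j
 -e\sum_{i\le3}p_iy_i+ce^2.
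\]
The coefficients, read off the adjugate of the Gram matrix, are given in
Table~\ref{t.kappa}. In these rows an obstruction has $0\le e\le3$. For
fixed~$e$, the quadratic part of~$\kappa$ is positive definite, so the
obstructions of a given level are found by a finite search.

Only obstructions in $2N^*+N$ can be congruent to~$\pm2w$. Table~\ref{t.obs}
lists the levels $l=4k-D$ for the bold values of~$k$. Each obstruction in
$2N^*+N$ of one of these levels is, up to sign, among the vectors shown.

\begin{table}[tp]
\caption{The forms $\kappa$}\label{t.kappa}
\small
\[
\begin{array}{c|c|c|c|c}
D&q_1,q_2,q_3&q_{12},q_{13},q_{23}&p_1,p_2,p_3&c\\\hline
483&85,58,46&43,46,23&152,118,115&85\\
480&49,49,64&38,32,32&160,160,160&160\\
475&104,49,44&53,27,32&136,126,109&81\\
468&90,49,49&18,18,46&90,126,126&81\\
459&49,43,70&25,52,32&162,135,189&162\\
448&51,43,64&34,48,16&172,132,160&156\\
432&85,64,37&76,22,20&154,140,86&85\\
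420&49,49,60&28,0,0&84,84,60&36\\
400&49,49,36&-2,16,16&88,88,96&64\\
384&112,49,33&88,24,18&168,126,78&81\\
380&49,49,35&22,20,20&110,110,100&85\\
340&49,49,30&38,10,-10&112,92,60&64\\
263&34,32,35&12,17,3&77,60,85&61
\end{array}
\]
\end{table}

\begin{table}[tp]
\caption{The obstructions; each entry is written as $k\,[l]$}\label{t.obs}
\small
\[
\begin{array}{c|l|l}
D&\text{no obstructions}&\text{possible obstructions}\\\hline
483&133\,[49],\ 151\,[121]&141\,[81]\colon\ (0;0,1,-1)\\
480&129\,[36],\ 145\,[100],\ 156\,[144]&136\,[64]\colon\ (0;0,0,1)\\
475&139\,[81]&131\,[49]\colon\ (0;0,1,0);\quad149\,[121]\colon\ (0;1,0,-1)\\
468&126\,[36],\ 142\,[100],\ 157\,[160]&153\,[144]\colon\ (0;0,1,1)\\
459&&135\,[81]\colon\ (0;0,1,-1)\\
448&&128\,[64]\colon\ (0;0,0,1)\\
432&&144\,[144]\colon\ (0;1,0,1),\ (1;0,2,-1),\\
&&\phantom{144\,[144]\colon\ }(3;2,2,3),\ (3;1,2,2)\\
420&114\,[36],\ 130\,[100]&\\
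400&116\,[64]&\\
384&&132\,[144]\colon\ (2;0,3,-1),\ (2;2,-1,3)\\
380&120\,[100]&\\
340&110\,[100]&\\
263&72\,[25],\ 78\,[49]&
\end{array}
\]
\end{table}

As an illustration, here is the search for $D=480$, where $e\le2$. Put
$s=y_1+y_2-2e$, $t=y_1-y_2$, and $v=4y_3+y_1+y_2-5e$. Then
\[
\kappa=4v^2+30s^2+15t^2-60e^2,\qquad
t\equiv s\bmod2,\quad v\equiv s+e\bmod4.
\]
Up to interchanging $y_1$ and~$y_2$, the solutions with $0\le e\le2$ are
\begin{align*}
\kappa=36&\colon\ (1;2,0,0);&
\kappa=64&\colon\ \pm(0;0,0,1),\ (1;2,2,0),\ (1;0,0,1);\\
\kappa=100&\colon\ (1;2,0,2);&
\kappa=144&\colon\ (2;4,0,0),\ (2;4,0,3).
\end{align*}
Only for $\pm(0;0,0,1)$ is one of $y_1,\dots,y_4$ negative.

\smallskip\noindent\emph{Step 4: avoiding the obstructions.}
For $k=141$, $136$, $131$, $149$, $153$, $135$, $128$, there is a single
pair~$\pm y$ to avoid. By~\eqref{eq.order}, the order of~$2w$ is $161$, $30$,
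$475$, $475$, $39$, $51$, $28$, respectively. In each case, at least two
primary components of~$2w$ have order greater than~$2$. The automorphism of
$\discr N$ that changes the sign of just one of the corresponding primary
parts takes $2w$ to a class other than~$\pm2w$. By Lemma~\ref{genus}, it is
induced by an isometry~$g$ of~$N$. Hence one of the vectors $w$, $gw$
satisfies hypothesis~(3).

In the last two cases we use the isometry of Lemma~\ref{genus} that takes
$w_{\xi_0}$ to~$y_0$, and compare the values of $\varphi(\,\cdot\,,y_0)$
modulo~$D$.

For $k=144$ and $D=432$, take $y_0=(0;0,0,1)$, $\xi_0=(2,-1)$, and
$\xi=(1,3)$. Then $\varphi(2w,y_0)\equiv-24$. On the four vectors in
Table~\ref{t.obs}, the function $\varphi(y,y_0)=22y_1+20y_2+74y_3-86e$ takes
the values $96$, $-120$, $48$, $-48$. None of them is $\pm24$ modulo~$432$.

For $k=132$ and $D=384$, take $y_0=(0;0,1,0)$, $\xi_0=(7,0)$, and
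$\xi=(6,1)$. Then $\varphi(2w,y_0)\equiv168$. On the two vectors in
Table~\ref{t.obs}, the function $\varphi(y,y_0)=88y_1+98y_2+18y_3-126e$ takes
the values $24$ and $-120$. Neither is $\pm168$ modulo~$384$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k\le50$, $k\ne11,35,42,48$, the space $\CM_{2k}$ is unirational
by~\cite{FHM}. Every other value in the statement appears in
Table~\ref{t.main}, so Proposition~\ref{tables} and Theorem~\ref{criterion}
apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borel} A.~Borel, \emph{Some metric properties of arithmetic quotients
of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972),
543--560.

\bibitem{CHNP} A.~Corti, M.~Haskins, J.~Nordstr\"om, T.~Pacini,
\emph{Asymptotically cylindrical Calabi--Yau $3$-folds from weak Fano
$3$-folds}, Geom. Topol. 17 (2013), 1955--2059.

\bibitem{Degtyarev} A.~Degtyarev, \emph{Oka's conjecture on irreducible plane
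sextics}, J. London Math. Soc. (2) 78 (2008), 329--351.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
40 (1971), 5--57.

\bibitem{FFR} S.~Felten, M.~Filip, H.~Ruddat, \emph{Smoothing toroidal
crossing spaces}, Forum Math. Pi 9 (2021), e7.

\bibitem{FHM} M.~Fortuna, M.~Hoff, G.~Mezzedimi, \emph{Unirational moduli
spaces of some elliptic $K3$ surfaces}, Manuscripta Math. 173 (2024).

\bibitem{FM} M.~Fortuna, G.~Mezzedimi, \emph{The Kodaira dimension of some
moduli spaces of elliptic $K3$ surfaces}, J. London Math. Soc. (2) 104 (2021).

\bibitem{HS} K.~Hashimoto, T.~Sano, \emph{Examples of non-K\"ahler Calabi--Yau
$3$-folds with arbitrarily large $b_2$}, Geom. Topol. 27 (2023), 131--152.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on $K3$ surfaces},
Cambridge University Press, 2016.

\bibitem{KN} Y.~Kawamata, Y.~Namikawa, \emph{Logarithmic deformations of
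normal crossing varieties and smoothing of degenerate Calabi--Yau varieties},
Invent. Math. 118 (1994), 395--409.

\bibitem{Kollar} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989),
15--36.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rationally connected
varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and
some of their applications}, Math. USSR-Izv. 14 (1980), 103--167.

\bibitem{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer.
J. Math. 96 (1974), 602--639.

\bibitem{Tyurin} A.~N.~Tyurin, \emph{Fano versus Calabi--Yau}, The Fano
Conference, Univ. Torino, 2004, 701--734.

\end{thebibliography}

\end{document}
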